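\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LH}{\Delta_{\HH^n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The dichotomy for NLS on hyperbolic space]{A short proof of the scattering/blow-up dichotomy for the radial focusing NLS on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica and Duyckaerts on scattering and blow-up below the ground state for radial solutions of the focusing nonlinear Schr\"odinger equation on $\HH^2$ and $\HH^3$. Euler's product for $\sinh$ shows that the energy is concave along a family of radial dilations, and the sign of the virial functional is read off from a tangent line. Scattering then follows from a scalar integral inequality. The argument uses no profile decomposition, critical element or auxiliary variational problem. It also gives blow-up without the finite variance assumption for all exponents covered by the theorem.
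\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schr\"odinger waves disperse more strongly on the hyperbolic space than on $\RR^n$. As a result, all $H^1$ solutions of the defocusing equation scatter, whatever the energy-subcritical power \cite{BaCaSt08,IoSt09}. This note is about the focusing equation
\begin{equation}\label{NLS}
i\partial_tu+\LH u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\HH^n),
\end{equation}
which also has standing waves \cite{MaSa08,ChMa10} and blow-up solutions \cite{Ba07,MaZh07}. We say that $u$ \emph{scatters} in both time directions if it is global and there are $u_\pm\in H^1$ such that $\|u(t)-e^{it\LH}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

On $\RR^n$, the ground state separates scattering from blow-up at low mass and energy, see for instance \cite{KeMe06,HoRo08}. Banica and Duyckaerts \cite{BaDu15} found the hyperbolic counterpart of this dichotomy. To state it, fix $\lambda<\frac{(n-1)^2}{4}$ and let
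$$\|f\|^2_{\HHH_\lambda}=\int_{\HH^n}\big(|\nabla f|^2-\lambda|f|^2\big)\,d\mu,\qquad E_\lambda(f)=\frac12\|f\|_{\HHH_\lambda}^2-\frac1{p+1}\|f\|^{p+1}_{L^{p+1}}.$$
The norm $\|\cdot\|_{\HHH_\lambda}$ is equivalent to the $H^1$ norm, and $E_\lambda$ is conserved by the flow. A \emph{ground state} $Q_\lambda$ is a positive radial minimizer of $\|f\|_{\HHH_\lambda}/\|f\|_{L^{p+1}}$ on $H^1\setminus\{0\}$, normalized so that $-\LH Q_\lambda-\lambda Q_\lambda=Q_\lambda^p$. Ground states exist for every energy-subcritical $p$ \cite{MaSa08}. We choose one and set
$$\delta_\lambda(f)=\|f\|^2_{\HHH_\lambda}-\|Q_\lambda\|^2_{\HHH_\lambda}.$$

\begin{theo}\label{T:main}
Let $n=2$ and $p\geq3$, or $n=3$ and $\frac73\leq p<5$. Let $\lambda<\frac{(n-1)^2}4$, and let $u$ be the maximal solution of \eqref{NLS}, where $u_0\in H^1_{rad}(\HH^n)$ and $E_\lambda(u_0)<E_\lambda(Q_\lambda)$.
\begin{enumerate}
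\item\label{I:scat} If $\delta_\lambda(u_0)<0$, then $u$ is global and scatters in both time directions.
\item\label{I:bup} If $\delta_\lambda(u_0)>0$, then $u$ blows up in finite time in both time directions.
\end{enumerate}
\end{theo}

\begin{rema}
This is \cite[Theorem 2]{BaDu15}, except that part \eqref{I:bup} is proved there under the further hypothesis that $u_0$ has finite variance or that $1+\frac4n<p\leq5$. We do not need this hypothesis, and a single argument replaces the two cases.
\end{rema}

The proof in \cite{BaDu15} has two substantial parts. One is the construction of a critical element by the method of \cite{KeMe06}, which requires a refined Sobolev inequality, a profile decomposition and a perturbation theory on $\HH^n$. The other is the determination of the sign of the virial functional $G$. It is carried out by solving two constrained extremal problems for $G$, and excluding unwanted extremizers through a discussion of Lagrange multipliers and a generalized Pohozaev identity. We use neither part.

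Our main observation concerns the sign of $G$. A well-known change of unknown (see \cite{ChMa10}) turns the radial equation into an equation on $\RR^n$ whose coefficients are built from $r/\sinh r$. Then $G$ is a multiple of the derivative of the energy along the dilations $\tau^{n/4}f(\sqrt\tau x)$. Although the coefficients are not homogeneous, \emph{the energy is a concave function of $\tau$}, because $s\mapsto\sqrt s/\sinh\sqrt s$ is log-convex. The tangent line at $\tau=1$ then gives the sign of $G$ in both regimes at once. The use of concavity along mass-preserving dilations is due to Berestycki and Cazenave \cite{BeCa81} on $\RR^n$, and has been adapted to many other equations (see e.g.\ \cite{Lu22}). What we add is that it is available on $\HH^2$ and $\HH^3$.

For scattering, we follow the idea of Dodson and Murphy \cite{DoMu17} (see also \cite{ArDoMu20}) of applying a virial/Morawetz estimate to the solution itself rather than to a critical element. It shows that $\|u(t)\|_{L^{p+1}}$ tends to zero on average. Passing from averaged to true decay by splitting Duhamel's integral is classical \cite{LiSt78,GiVe85,Ta04}. On $\HH^n$ it takes a few lines, since the dispersive bound of Anker and Pierfelice \cite{AnPi09} is integrable in time.

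For blow-up we use the same weights as for scattering. The argument is a localized form of Glassey's \cite{Gl77}, in the tradition of \cite{OgTs91}, and it ends with a nonlinear differential inequality, as in \cite{BoHiLe16}. It relies on the existence of weights on $\HH^n$ with bounded gradient and with Laplacian bounded below by a positive constant. Other weights with this property were used in \cite{MaZh07,IoSt09}.

Section \ref{S:prelim} recalls the local Cauchy theory and the linear estimates. Together with the existence of $Q_\lambda$ and standard facts on Sobolev spaces, these are the only results we take from the literature. That section also contains the change of unknown and the trapping argument. The virial functional is studied in Section \ref{S:virial}. Parts \eqref{I:scat} and \eqref{I:bup} of Theorem \ref{T:main} are proved in Sections \ref{S:scat} and \ref{S:bup}.

\section{Cauchy theory and trapping}\label{S:prelim}

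From now on $n$, $p$, $\lambda$ and $u$ are as in Theorem \ref{T:main}. We write
$$\rho=\frac{n-1}2\in\Big\{\frac12,1\Big\},\qquad \sigma=\frac{n(p-1)}4\geq1.$$
Since $\overline u(-t)$ satisfies the same hypotheses as $u$, it is enough to consider positive times. Constants $C,c>0$ may depend on $n,p,\lambda,u_0$, but never on time.

\subsection{Linear estimates and local well-posedness}

\begin{theorem}[{\cite[Theorems 3.4 and 3.6]{AnPi09}}]
Let $\gamma=\frac n2-\frac n{p+1}\in(0,1)$. For $t>0$,
\begin{equation}\label{disp}
\|e^{it\LH}f\|_{L^{p+1}}\leq k(t)\|f\|_{L^{(p+1)/p}},\qquad k(t)=C\min(t^{-\gamma},t^{-3/2}).
\end{equation}
If $i\partial_tw+\LH w=F$ on an interval $I$ containing $t_0$, then, with $C$ independent of $I$,
\begin{equation}\label{stri}
\|w\|_{L^\infty(I,H^1)}+\|w\|_{L^2(I,W^{1,p+1})}\leq C\|w(t_0)\|_{H^1}+C\|F\|_{L^2(I,W^{1,(p+1)/p})}.
\end{equation}
\end{theorem}

Here \eqref{stri} is the Strichartz estimate for the pairs $(\infty,2)$ and $(2,p+1)$, which are admissible on $\HH^n$, applied to $(-\LH)^{1/2}w$. Recall that $\|(-\LH)^{1/2}f\|_{L^q}\approx\|f\|_{W^{1,q}}$ for $1<q<\infty$ \cite[\S2]{AnPi09}. Note that $k$ is decreasing and integrable on $(0,\infty)$.

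By the standard local theory \cite{Ba07,AnPi09}, \eqref{NLS} has a unique maximal solution, which belongs to $C_tH^1\cap L^2_{t,loc}W^{1,p+1}$. It conserves the $L^2$ norm and $E_\lambda$, and it is radial if $u_0$ is. If its forward time of existence $T_+$ is finite, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T_+$.

\subsection{Reduction to an equation on $\RR^n$}
We identify radial functions on $\HH^n$ and on $\RR^n$ with functions of the distance $r$ to the origin. Thus
$$\Delta=\partial_r^2+\frac{2\rho}r\partial_r,\qquad \LH=\partial_r^2+2\rho\coth r\,\partial_r,\qquad d\mu=\theta^{-2\rho}dx,\qquad\text{where }\theta(r)=\frac r{\sinh r}.$$
Integrals with no indicated measure are taken on $\RR^n$ with respect to $dx$. From
$$r^\rho\Delta\, r^{-\rho}=\partial_r^2+\frac{\rho(1-\rho)}{r^2},\qquad (\sinh r)^\rho\LH(\sinh r)^{-\rho}=\partial_r^2-\rho^2+\frac{\rho(1-\rho)}{\sinh^2r},$$
we get $(-\LH-\lambda)(\theta^\rho f)=\theta^\rho(-\Delta+V)f$, where
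$$V(r)=\rho^2-\lambda+\rho(1-\rho)\frac{1-\theta(r)^2}{r^2}\geq\rho^2-\lambda>0.$$
Let $K=\theta^{\rho(p-1)}$. The functions $V$ and $K$ are smooth and bounded on $\RR^n$, and $K$ is decreasing in $r$. At infinity, $rV'=O(r^{-2})$, while $K$ and $K'$ decay exponentially.

The map $f\mapsto\theta^\rho f$ preserves the $L^2$ norm. By density it is an isomorphism from $H^1_{rad}(\RR^n)$ onto $H^1_{rad}(\HH^n)$, and
\begin{gather*}
A(f):=\int|\nabla f|^2+V|f|^2=\|\theta^\rho f\|^2_{\HHH_\lambda},\qquad N(f):=\int K|f|^{p+1}=\|\theta^\rho f\|^{p+1}_{L^{p+1}(\HH^n)},\\
S(f):=\frac12A(f)-\frac1{p+1}N(f)=E_\lambda(\theta^\rho f).
\end{gather*}
The function $v=e^{i\lambda t}\theta^{-\rho}u$ solves
\begin{equation}\label{NLSv}
i\partial_tv+\Delta v=Vv-K|v|^{p-1}v\qquad\text{on }\RR^n.
\end{equation}
It has constant $L^2$ norm, and $S(v(t))=S_0:=E_\lambda(u_0)$ for all $t$.

\subsection{Trapping and global existence}
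Testing the equation of $Q_\lambda$ against $Q_\lambda$ shows that $\|Q_\lambda\|^2_{\HHH_\lambda}=\|Q_\lambda\|_{L^{p+1}}^{p+1}=:\kappa$. Hence
$$m:=E_\lambda(Q_\lambda)=\frac\kappa2-\frac\kappa{p+1},$$
and the minimizing property of $Q_\lambda$ gives
\begin{equation}\label{sob}
\frac{N(f)}\kappa\leq\Big(\frac{A(f)}\kappa\Big)^{\frac{p+1}2},\qquad f\in H^1_{rad}(\RR^n).
\end{equation}
Nothing else about $Q_\lambda$ will be used. The next lemma is the usual potential well argument of \cite{PaSa75}.

\begin{lemma}\label{L:trap}
If $f\in H^1_{rad}(\RR^n)$ and $S(f)<m$, then $A(f)-\kappa$ and $N(f)-\kappa$ are nonzero and have the same sign.
\end{lemma}
\begin{proof}
If $A(f)<\kappa$, then $N(f)<\kappa$ by \eqref{sob}. If $A(f)\geq\kappa$, then $S(f)<m$ forces $N(f)>\kappa$, and \eqref{sob} gives $A(f)>\kappa$.
\end{proof}

Since $S_0<m$, the continuous function $\delta_\lambda(u(t))=A(v(t))-\kappa$ keeps its sign. If it is negative, then $u$ is bounded in $H^1$, and therefore global.

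\section{The virial functional}\label{S:virial}

\subsection{The virial identity}
For a smooth real radial weight $h$ and $f\in H^1_{rad}(\RR^n)$, let
\begin{align*}
P_h(f)&=2\im\int\overline f\,\nabla h\cdot\nabla f,\\
G_h(f)&=\int4h''|\nabla f|^2-\big(\Delta^2h+2h'V'\big)|f|^2-\frac{2(p-1)}{p+1}(\LH h)K|f|^{p+1}.
\end{align*}
The hyperbolic Laplacian enters through the identity
\begin{equation}\label{Kid}
(p-1)K\Delta h-2h'K'=(p-1)K\LH h,
\end{equation}
which holds because $K'/K=\rho(p-1)(\frac1r-\coth r)$. We recall the classical virial computation.

\begin{lemma}\label{L:virial}
If the derivatives of $h$ of orders $1$ to $4$ are bounded on $\RR^n$, then $\frac d{dt}P_h(v)=G_h(v)$. If $h$ is compactly supported, then also $\frac d{dt}\int h|v|^2=P_h(v)$.
\end{lemma}
\begin{proof}
The second identity follows by pairing \eqref{NLSv} with $hv$. For the first one, let $F$ be the right-hand side of \eqref{NLSv}. Then $F\in L^1_{t,loc}L^2$, because $\|K|v|^p\|_{L^2}=\|u\|^p_{L^{2p}(\HH^n)}$ is at most $C\|u\|_{H^1}^p$ if $n=2$, and at most $C\|u\|_{W^{1,p+1}}^{(p-1)/2}\|u\|_{L^{p+1}}^{(p+1)/2}$ if $n=3$, in which case $W^{1,p+1}\subset L^\infty$ and $p<5$. Mollifying \eqref{NLSv} in $x$ with a radial kernel, integrating by parts and passing to the limit, we get, in the sense of distributions in $t$,
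$$\frac d{dt}P_h(v)=\int\big(4h''|\nabla v|^2-\Delta^2h\,|v|^2\big)+2\re\int\overline F\,(2\nabla h\cdot\nabla v+v\Delta h).$$
After one more integration by parts, the last term becomes
$$-2\int h'V'|v|^2-\frac2{p+1}\int\big((p-1)K\Delta h-2h'K'\big)|v|^{p+1}.$$
We conclude by \eqref{Kid} and the continuity of $t\mapsto G_h(v(t))$.
\end{proof}

\subsection{The sign of the virial functional}
Let $G=G_{r^2}$, that is,
$$G(f)=\int8|\nabla f|^2-4rV'|f|^2-\frac{2(p-1)}{p+1}(\LH r^2)K|f|^{p+1},$$
where $\LH r^2=2+4\rho\,r\coth r\geq2n$. Up to the change of unknown, this is the functional $G$ of \cite{BaDu15}.

\begin{prop}\label{P:sign}
Let $f\in H^1_{rad}(\RR^n)$ satisfy $S(f)<m$.
\begin{enumerate}
\item\label{I:pos} If $A(f)<\kappa$, then $G(f)\geq0$.
\item\label{I:neg} If $A(f)>\kappa$, then $G(f)\leq-16\,(m-S(f))$.
\end{enumerate}
\end{prop}

For $\tau>0$, let $f_\tau(x)=\tau^{n/4}f(\sqrt\tau x)$. A change of variable gives
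\begin{equation}\label{scal}
A(f_\tau)=\int\tau|\nabla f|^2+V\Big(\frac r{\sqrt\tau}\Big)|f|^2,\qquad N(f_\tau)=\int\tau^\sigma K\Big(\frac r{\sqrt\tau}\Big)|f|^{p+1}.
\end{equation}
The proposition rests on the following lemma.

\begin{lemma}\label{L:concave}
For every $f\in H^1_{rad}(\RR^n)$, the function $\tau\mapsto S(f_\tau)$ is concave on $(0,\infty)$, and its derivative at $\tau=1$ is $G(f)/16$.
\end{lemma}
\begin{proof}
Fix $r>0$ and $\beta>0$. By Euler's product,
$$g(s):=\theta(r\sqrt s)^\beta=\prod_{j\geq1}\Big(1+\frac{r^2s}{\pi^2j^2}\Big)^{-\beta},\qquad s>0.$$
Each factor is log-convex in $s$, so $g$ is log-convex, hence convex. Therefore
$$\Theta_\beta(\tau):=\tau\,\theta(r/\sqrt\tau)^\beta=\tau g(1/\tau)$$
is convex, its second derivative being $\tau^{-3}g''(1/\tau)$. Now
$$V\Big(\frac r{\sqrt\tau}\Big)=\rho^2-\lambda+\frac{\rho(1-\rho)}{r^2}\big(\tau-\Theta_2(\tau)\big),\qquad \tau^\sigma K\Big(\frac r{\sqrt\tau}\Big)=\Theta_{4\rho/n}(\tau)^\sigma.$$
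The first function is concave in $\tau$ since $0\leq\rho\leq1$, and the second is convex since $\sigma\geq1$. By \eqref{scal}, $S(f_\tau)$ is concave.

As $rV'$, $K$ and $rK'$ are bounded, we can differentiate \eqref{scal} under the integral sign:
$$16\,\frac d{d\tau}S(f_\tau)\Big|_{\tau=1}=\int8|\nabla f|^2-4rV'|f|^2-\frac{16\sigma K-8rK'}{p+1}|f|^{p+1}.$$
By \eqref{Kid} with $h=r^2$, this is $G(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sign}]
We may assume $f\neq0$. Since $K$ is positive and decreasing, \eqref{scal} shows that $N(f_\tau)$ increases continuously from $0$ to $\infty$. Choose $\tau$ such that $N(f_\tau)=\kappa$. Then $S(f_\tau)\geq m$ by Lemma \ref{L:trap}, and Lemma \ref{L:concave} yields
$$0<m-S(f)\leq S(f_\tau)-S(f)\leq\frac{\tau-1}{16}\,G(f).$$
By Lemma \ref{L:trap} again, $N(f)<\kappa$ in case \eqref{I:pos}, so that $\tau>1$, and $N(f)>\kappa$ in case \eqref{I:neg}, so that $0<\tau<1$. Both assertions follow.
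\end{proof}

\begin{rema}
For $n\geq4$ we have $\rho(1-\rho)<0$, so $V(r/\sqrt\tau)$ is convex in $\tau$ and the proof does not apply. The same sign is the obstruction in \cite{BaDu15}, and in the recent study of normalized solutions \cite{GoGu26}.
\end{rema}

\subsection{Localization}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\geq2$, let $\chi_R(r)=\chi(r/R)$, and define $h_R$ by
$$h_R''=2\chi_R^2,\qquad h_R(0)=h_R'(0)=0.$$
This weight equals $r^2$ for $r\leq R$ and is affine in $r$ for $r\geq2R$, so Lemma \ref{L:virial} applies to it. Errors will be measured by
$$e_R(f)=\frac1{R^2}\int_{r\geq R}\big(|f|^2+|f|^{p+1}\big).$$

\begin{lemma}\label{L:loc}
There is $C>0$ such that for all $R\geq2$ and $f\in H^1_{rad}(\RR^n)$,
\begin{gather}
\label{loc1}G(\chi_Rf)-Ce_R(f)\leq G_{h_R}(f)\leq G(f)+Ce_R(f),\\
\label{loc2}A(\chi_Rf)\leq A(f)+Ce_R(f),\qquad N(\chi_Rf)\geq N(f)-Ce_R(f),\\
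\label{loc3}G_{h_R}(f)\leq16S(f)+C\|f\|^2_{L^2}-8\int_{r\geq2R}|\nabla f|^2.
\end{gather}
\end{lemma}
\begin{proof}
We have $0\leq h_R''\leq2$ and $0\leq h_R'\leq2r$, hence $0\leq\LH h_R\leq\LH r^2\leq C(1+r)$. On $\{r\geq R\}$, the functions $rV'$ and $rK$ are $O(R^{-2})$, and so are $\Delta^2h_R$ and $\Delta\chi_R$, by scaling. On $\{r\leq R\}$, $h_R=r^2$ and $\chi_R=1$. Consequently the terms without gradient in $G(\chi_Rf)$, $G_{h_R}(f)$ and $G(f)$ agree up to $O(e_R(f))$, and so do $N(\chi_Rf)$ and $N(f)$. For the gradient terms, we use $4h_R''=8\chi_R^2\leq8$ and
$$\int|\nabla(\chi_Rf)|^2=\int\chi_R^2|\nabla f|^2-\int\chi_R\Delta\chi_R\,|f|^2=\int\chi_R^2|\nabla f|^2+O(e_R(f)).$$
Since $V>0$, this proves \eqref{loc1} and \eqref{loc2}.

Next, $\LH h_R\geq2n$ everywhere. We have seen this for $r\leq R$, and for $r\geq R$ we have $\LH h_R\geq(n-1)h_R'\geq2(n-1)R\geq2n$. As $4n(p-1)\geq16$, we obtain
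$$G_{h_R}(f)\leq8\int\chi_R^2|\nabla f|^2+C\|f\|_{L^2}^2-\frac{16}{p+1}N(f),$$
which implies \eqref{loc3}.
\end{proof}

\section{Scattering}\label{S:scat}

\begin{proof}[Proof of Theorem \ref{T:main} \eqref{I:scat}]
We already know that $u$ is global and that $A(v(t))<\kappa$ for all $t$. Let
$$y(t)=\|u(t)\|_{L^{p+1}(\HH^n)}=N(v(t))^{\frac1{p+1}}.$$

\emph{Step 1. Decay on average.} We show that
\begin{equation}\label{average}
\lim_{T\to\infty}\frac1T\int_0^Ty(t)^{p+1}\,dt=0.
\end{equation}
In this step, constants are independent of $R$. By \eqref{sob}, $N(v)\leq A(v)$, and thus $A(v)\leq\kappa S_0/m$. By the Sobolev inequality, $e_R(v)\leq CR^{-2}$. Fix $\alpha>1$ such that $\alpha^2S_0<m$, and let $f=\chi_Rv(t)$. By \eqref{loc2}, for all large $R$ and all $t$,
$$A(\alpha f)\leq\alpha^2\frac{\kappa S_0}m+\frac C{R^2}<\kappa,\qquad S(\alpha f)\leq\alpha^2S(f)\leq\alpha^2S_0+\frac C{R^2}<m.$$
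Proposition \ref{P:sign} \eqref{I:pos} therefore applies to $\alpha f$:
$$0\leq\alpha^{-2}G(\alpha f)=G(f)-(\alpha^{p-1}-1)\frac{2(p-1)}{p+1}\int(\LH r^2)K|f|^{p+1}\leq G(f)-cN(f).$$
By Lemma \ref{L:virial}, \eqref{loc1} and \eqref{loc2},
$$\frac d{dt}P_{h_R}(v)=G_{h_R}(v)\geq c\,y^{p+1}-CR^{-2}.$$
Since $|P_{h_R}(v)|\leq CR$, the mean in \eqref{average} is at most $C(R/T+R^{-2})$. We let $T\to\infty$, and then $R\to\infty$.

\smallskip
\emph{Step 2. Decay.} We show that $y(t)\to0$ as $t\to\infty$. By Duhamel's formula and \eqref{disp},
$$y(t)\leq y_0(t)+z(t),\qquad y_0(t)=\|e^{it\LH}u_0\|_{L^{p+1}},\qquad z(t)=\int_0^tk(t-s)y(s)^p\,ds.$$
Here $y_0(t)\to0$, by \eqref{disp}, the Sobolev inequality and the density of $C_c^\infty$ in $H^1$. Moreover $\int_0^Tz\,dt\leq\|k\|_{L^1}\int_0^Ty^p\,dt=o(T)$, by \eqref{average} and H\"older's inequality. Hence $\liminf_{t\to\infty}z(t)=0$.

Let $\eps>0$ be so small that $\|k\|_{L^1}(2\eps)^p<\eps$, and choose $T$ such that $z(T)+\sup_{t\geq T}y_0(t)\leq\eps$. Since $k$ is decreasing, $\int_0^Tk(t-s)y(s)^p\,ds\leq z(T)$ for $t\geq T$. Thus
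$$y(t)\leq\eps+\int_T^tk(t-s)y(s)^p\,ds,\qquad t\geq T.$$
In particular $y(T)\leq\eps$. If the continuous function $y$ reached the value $2\eps$ after $T$, the right-hand side would be smaller than $2\eps$ at the first such time. So $y<2\eps$ on $[T,\infty)$.

\smallskip
\emph{Step 3. Conclusion.} By H\"older's inequality,
\begin{equation}\label{holder}
\big\||u|^{p-1}u\big\|_{W^{1,(p+1)/p}}\leq Cy^{p-1}\|u\|_{W^{1,p+1}}.
\end{equation}
For $I=[T,T']$, estimate \eqref{stri} then gives
$$\|u\|_{L^2(I,W^{1,p+1})}\leq C+C\Big(\sup_{t\geq T}y(t)\Big)^{p-1}\|u\|_{L^2(I,W^{1,p+1})}.$$
The left-hand side is finite, and by Step 2 it absorbs the last term if $T$ is large. Letting $T'\to\infty$, we get $u\in L^2((T,\infty),W^{1,p+1})$. By \eqref{stri} and \eqref{holder} again,
$$\sup_{t'\geq t}\big\|e^{-it'\LH}u(t')-e^{-it\LH}u(t)\big\|_{H^1}\leq C\|u\|_{L^2((t,\infty),W^{1,p+1})}\underset{t\to\infty}{\longrightarrow}0.$$
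Hence $e^{-it\LH}u(t)$ converges in $H^1$, that is, $u$ scatters.
\end{proof}

\section{Blow-up}\label{S:bup}

The localization error in \eqref{loc1} is small as long as the kinetic energy away from the origin stays bounded. When that energy is large, \eqref{loc3} provides a large negative term instead. A sum of two weights takes advantage of both facts.

\begin{proof}[Proof of Theorem \ref{T:main} \eqref{I:bup}]
Now $A(v(t))>\kappa$ on $[0,T_+)$. Let
$$\eta=m-S_0>0,\qquad X(t)=\|\nabla v(t)\|_{L^2(\{r\geq4\})}.$$

\emph{Step 1. Choice of the weight.} We find $R\geq4$ and $\eps>0$ such that $h=h_R+\eps h_2$ satisfies
\begin{equation}\label{negative}
G_h(v(t))\leq-\eta-\eps X(t)^2,\qquad 0\leq t<T_+.
\end{equation}
For $r\geq4$, the Cauchy--Schwarz inequality and the conservation of mass give the usual radial bound
$$|v(t,r)|^2\leq2\int_4^\infty|v|\,|\partial_rv|\,dr\leq CX(t).$$
By \eqref{loc1} and Proposition \ref{P:sign} \eqref{I:neg}, it follows that
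\begin{equation}\label{smallX}
G_{h_R}(v)\leq-16\eta+CR^{-2}\big(1+X^{\frac{p-1}2}\big),
\end{equation}
with $C$ independent of $R\geq4$. By \eqref{loc3}, there is $B>0$, also independent of $R$, such that
\begin{equation}\label{largeX}
G_{h_R}(v)\leq B,\qquad G_{h_2}(v)\leq B-8X^2.
\end{equation}
Let $\eps=\eta/B$. If $R$ is large enough, then at all times
$$G_{h_R}(v)\leq-2\eta+7\eps X^2.$$
Indeed, when $7\eps X^2\geq B+2\eta$ this follows from \eqref{largeX}. At the other times, $X$ is bounded by a constant independent of $R$, and it follows from \eqref{smallX}. Adding $\eps G_{h_2}(v)\leq\eta-8\eps X^2$, we get \eqref{negative}.

\smallskip
\emph{Step 2. A differential inequality.} The weight $h$ is now fixed, and constants may depend on it. Suppose that $T_+=\infty$, and let
$$\Phi(t)=-\int_0^tP_h(v(s))\,ds,\qquad J(t)=\int_0^t\big(1+X(s)^2\big)\,ds\geq t.$$
By Lemma \ref{L:virial} and \eqref{negative}, $\Phi''\geq\eta+\eps X^2$. Hence $\Phi'(t)\geq cJ(t)$ for large $t$, and in particular $\Phi(t)\to+\infty$.

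To bound $\Phi$ from above, write $h=\chi_4h+(1-\chi_4)h$. The first piece is compactly supported, so by Lemma \ref{L:virial}, $P_{\chi_4h}(v)$ is the derivative of the bounded function $\int\chi_4h|v|^2$. The second piece has bounded gradient and vanishes for $r\leq4$, so $|P_{(1-\chi_4)h}(v)|\leq CX$. Therefore, for $t\geq1$,
$$\Phi(t)\leq C+C\int_0^tX(s)\,ds\leq C\sqrt{tJ(t)}.$$
Thus there is $t_0\geq1$ such that $\Phi>0$ and $\Phi'\geq c\,\Phi^2/t$ on $[t_0,\infty)$. Integrating,
$$\frac1{\Phi(t_0)}\geq\int_{t_0}^t\frac{\Phi'(s)}{\Phi(s)^2}\,ds\geq c\log\frac t{t_0},$$
which fails for large $t$. Hence $T_+<\infty$.
\end{proof}

\end{document}
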